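\documentclass[10pt,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Quaternionic Quantum Particles: Sharp Conditions for Transmission Through a Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The quaternionic Schr\"odinger equation with the complex unit on the left has been solved for steps that are constant beyond the interface. We treat a step $V_0+W_0j$ with a slowly decaying tail $v+wj$, at any angle of incidence. For a scalar step, a transmitted plane wave exists if $v\in L^1$ and $w\in L^2$. The transmission probability is positive at almost every energy above threshold if $v\in L^2$ and $w\in L^4$. For a quaternionic step, the component of $w$ along $W_0$ must be counted together with $v$. None of these exponents can be raised. The critical exponents of the quaternionic tail are thus exactly twice those of complex quantum mechanics.
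\end{abstract}

\maketitle
\tableofcontents

\section{INTRODUCTION\label{I}}

Every quaternion has a symplectic form $q=z_1+jz_2$, where $z_1,z_2\in\mathbb C$, $j^2=-1$ and $jz=\bar zj$ for complex $z$. Quaternionic quantum mechanics (QQM) allows wave functions and potentials to take such values \cite{Adler}. Because $i$ does not commute with the wave function, the quaternionic Schr\"odinger equation (QSE) has a right and a left version. Giardino studied the first in \cite{G1} and the second in \cite{G2}. In \cite{G2} he separated variables, obtained three families of time factors and several families of wave functions, and scattered a particle off a constant real step.

Steps of quaternionic height have been solved at normal \cite{DD,DDM} and oblique \cite{Snell} incidence. Rectangular barriers, delta potentials and cavities are treated in \cite{DM,G3,G4,G5}, and general steplike systems with closed channels in \cite{KK}. In these works the potential is constant outside a bounded region. Complex quantum mechanics (CQM) goes much further. An $L^1$ tail leaves plane waves intact, and Deift and Killip \cite{DK} proved that an $L^2$ tail preserves the absolutely continuous spectrum. The exponent $2$ is optimal \cite{Pearson,KLS}.

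This article determines the corresponding exponents in QQM. We take
\begin{equation}\label{U}
V+Wj=\begin{cases}0, & x<0\quad\text{(region I)},\\ V_0+v(x)+\big(W_0+w(x)\big)j, & x\ge0\quad\text{(region II)},\end{cases}
\end{equation}
with $V_0\ge0$ and $W_0\in\mathbb C$. Throughout, the real function $v$ and the complex function $w$ are bounded and measurable, and $\int_x^{x+1}(|v|+|w|)\to0$ as $x\to\infty$. For $n=1,2$ we consider the conditions
\begin{equation}\tag{C$_n$}
v\in L^n,\qquad \re(\overline{W}_0w)\in L^n,\qquad w\in L^{2n}.
\end{equation}
We prove that (C$_1$) gives a transmitted plane wave, that (C$_2$) gives positive transmission at almost every energy above threshold, and that every exponent is optimal. The result for (C$_2$) and its optimality are the main contribution. In particular, a scalar step with $v=0$ and $|w|\le Cx^{-1/4-\epsilon}$ always transmits, whereas a tail in $L^{4+\epsilon}$ can reflect totally.

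The reason is that $w$ couples the propagating wave to an evanescent one, and so acts at second order. This mechanism is familiar from Adler's optical potential \cite{Adler}. The closest rigorous result we know is Denisov's theorem that a Hilbert--Schmidt coupling to a closed channel preserves the absolutely continuous spectrum \cite{Den1}, which corresponds to $w\in L^2$. Reduction to one channel is also used in \cite{LNS}. For $w\in L^4$ the second-order terms are no longer integrable, and we control them by conservation of the current. We borrow the invariant graph from the theory of dichotomies \cite{Coppel}, the local contour estimate from \cite{Killip,Den2}, the semicontinuity argument from \cite{DK}, and the sparse construction from \cite{Pearson}.

Sections \ref{A} and \ref{B} separate the variables, and Section \ref{T} constructs and estimates the wave functions in region II. Section \ref{F} treats the free region and defines the transmission probability. Section \ref{S} states and proves the main theorem, and Section \ref{C} concludes.

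\section{TIME-DEPENDENT EQUATION\label{A}}

In units $\hbar=2m=1$, the left QSE is
\begin{equation}\label{QSE}
i\,\partial_t\Psi=\mathcal H\Psi,\qquad \mathcal H=-\nabla^2+V+Wj .
\end{equation}
We first recall why one time factor suffices \cite{Adler,DD}. Let $\Psi=\Phi(\bm x)\Lambda(t)$ be a nonzero solution with $|\Lambda|=1$. Then $i\Phi\dot\Lambda\Lambda^*=\mathcal H\Phi$, so $\dot\Lambda\Lambda^*$ is constant. It is also pure imaginary, and hence equals $\Lambda_1(-iE)\Lambda_1^*$ with $E\ge0$ and $|\Lambda_1|=1$. Therefore
\[
\Lambda=\Lambda_1e^{-iEt}\Lambda_0 .
\]
The constant $\Lambda_1$ can be absorbed into $\Phi$, and $\Lambda_0$ drops out of (\ref{QSE}). All three families of \cite{G2} are thus represented by $e^{-iEt}$.

With $\Psi=\psi_1+j\psi_2$, equation (\ref{QSE}) becomes
\begin{equation}\label{sys}
i\,\partial_t\binom{\psi_1}{\psi_2}=\begin{pmatrix}-\nabla^2+V&-W\\-\overline W&\nabla^2-V\end{pmatrix}\binom{\psi_1}{\psi_2}.
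\end{equation}
For $W=0$, the separable solutions therefore have $\Phi=\phi_1+j\phi_2$, where $\phi_1$ and $\phi_2$ are arbitrary complex solutions of energies $E$ and $-E$. This includes the solutions with variable mixing angle, which were left open in \cite{G2}. If also $V\ge0$ and $E>0$, then $\nabla^2|\phi_2|^2\ge2E|\phi_2|^2$, and a bounded $\phi_2$ vanishes by the maximum principle. Bounded waves that differ from those of CQM then require $W\neq0$.

\section{GENERAL TIME-INDEPENDENT EQUATION\label{B}}

The substitution $\Psi\to e^{i\theta}\Psi$ multiplies $W$ by $e^{2i\theta}$, so we may assume $W_0\ge0$. We fix a real momentum $\bm p$ parallel to the interface and put $\Psi=(u_1(x)+ju_2(x))e^{i(\bm{p\cdot x}-Et)}$. The column $u=(u_1,u_2)$ obeys
\begin{equation}\label{H}
Hu=Eu,\qquad H=\sigma_3\Big(-\frac{d^2}{dx^2}+p^2+V\Big)-\begin{pmatrix}0&W\\ \overline W&0\end{pmatrix},
\end{equation}
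where $\sigma_l$ are the Pauli matrices. The operator $H$ is self-adjoint on the Sobolev space $H^2(\mathbb R;\mathbb C^2)$. The normal component of the current of \cite{G2} is $2J$, where
\begin{equation}\label{J}
J[u]=\im(u^\dagger\sigma_3u'),\qquad J[u]'=-\im E\;|u|^2 .
\end{equation}
The second identity holds for solutions of (\ref{H}) with any complex $E$.

The threshold of region II is $E_*=\sqrt{(V_0+p^2)^2+W_0^2}$. For $E>E_*$ we define
\[
\varepsilon=\sqrt{E^2-W_0^2},\qquad k=\sqrt{\varepsilon-V_0-p^2},\qquad \kappa=\sqrt{\varepsilon+V_0+p^2},\qquad \tanh2\vartheta=\frac{W_0}{E},\qquad B=e^{-\vartheta\sigma_1}.
\]
In region II, the substitution $u=Bz$ turns (\ref{H}) into
\begin{equation}\label{z}
z_1''=(-k^2+a_+)z_1-b_+z_2,\qquad z_2''=(\kappa^2+a_-)z_2+b_-z_1,
\end{equation}
where
\[
a_\pm=v\pm\frac{W_0}{\varepsilon}\re w,\qquad b_\pm=\frac E\varepsilon\re w\pm i\im w .
\]
Thus $z_1$ is an open channel and $z_2$ a closed one. We introduce $y=(\xi_1,\xi_2,\eta_1,\eta_2)$ through
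\[
z_1=\xi_1+\xi_2,\qquad z_1'=ik(\xi_1-\xi_2),\qquad z_2=\eta_1+\eta_2,\qquad z_2'=\kappa(\eta_2-\eta_1).
\]
Then $y'=(D+P)y$, where $D=\operatorname{diag}(ik,-ik,-\kappa,\kappa)$ and
\begin{equation}\label{P}
P=\begin{pmatrix}P_{oo}&P_{oc}\\P_{co}&P_{cc}\end{pmatrix}
=\begin{pmatrix}\frac{a_+}{2ik}N&-\frac{b_+}{2ik}N\\[1mm]-\frac{b_-}{2\kappa}N&-\frac{a_-}{2\kappa}N\end{pmatrix},\qquad N=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\end{equation}
For real $E$ we have $B^\dagger\sigma_3B=\sigma_3$, and therefore
\begin{equation}\label{Jy}
J=k\big(|\xi_1|^2-|\xi_2|^2\big)-2\kappa\im(\bar\eta_1\eta_2).
\end{equation}

\section{WAVE FUNCTIONS\label{T}}

Fix $I=[E_1,E_2]\subset(E_*,\infty)$ and put $\gamma=\kappa(E_1)/4$. Let $\Omega$ be the rectangle $E_1-h\le\re E\le E_2+h$, $|\im E|\le h$, and let $\Omega_+$ be its part with $\im E\ge0$. For small $h$, the functions $k,\kappa,B$ are analytic near $\Omega$, with $\re\kappa\ge3\gamma$ and $|\im k|\le\gamma$. Since $dk/dE>0$ on $I$, we also have $\im k\ge c\im E$ on $\Omega_+$.

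We use the Frobenius norm for matrices. Choose $C_0$ so that $|P|\le\rho:=C_0(|v|+|w|)$ on $\Omega$, and set
\[
M(x)=\int_X^\infty e^{-\gamma|x-x'|}\rho(x')\,dx',\qquad \delta=\sup_{x\ge X}M(x).
\]
Then $M(x)\to0$ as $x\to\infty$. We can make $\delta$ as small as needed by taking $X$ large. If $\sup\rho$ is small, $X=0$ will do.

A subscript $L$ refers to the truncated tail, which is set to zero for $x>L$. The same $X$, $\rho$ and $M$ serve for every $L$. In this section the constants $C,c>0$ depend only on $I,V_0,W_0,p$.

\subsection{The evanescent solution\label{Ta}}

Let $\bm e$ be the unit vector of the coordinate $\eta_1$, and let $\Pi$ be the projection onto it. Consider
\[
y(x)=e^{-\kappa(x-X)}\bm e+\int_X^xe^{-\kappa(x-x')}\Pi Py\,dx'-\int_x^\infty e^{D(x-x')}(1-\Pi)Py\,dx' .
\]
In the norm $\sup_{x\ge X}e^{2\gamma(x-X)}|y(x)|$, the integral operator has norm at most $\delta$. Iteration gives a solution $s(x,E)$ of (\ref{H}) with $\eta_1(X)=1$ and $s,s'=O(e^{-2\gamma x})$. We continue it to all $x$ by the differential equation. It is analytic in $E$ on $\Omega$.

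Truncation changes the integral operator by at most $\sup_x\int_L^\infty e^{-\gamma|x-x'|}\rho\,dx'$, which tends to zero. Hence $(s_L,s_L')\to(s,s')$ at each $x$, uniformly on $\Omega$.

\subsection{Elimination of the closed channel\label{Tb}}

We look for a matrix $Z(x)$ such that the relation $\eta=Z\xi$ is preserved by the equation for $y$. This requires
\[
Z'=-\kappa\sigma_3Z-ikZ\sigma_3+\mathcal F(Z),\qquad \mathcal F(Z)=P_{co}+P_{cc}Z-ZP_{oo}-ZP_{oc}Z .
\]
With $k_1=k$ and $k_2=-k$, we solve it in the form
\begin{equation}\label{Z}
Z_{1l}(x)=\int_X^xe^{(-\kappa-ik_l)(x-x')}\mathcal F_{1l}\,dx',\qquad Z_{2l}(x)=-\int_x^\infty e^{(\kappa-ik_l)(x-x')}\mathcal F_{2l}\,dx' .
\end{equation}
Both kernels are bounded by $e^{-2\gamma|x-x'|}$. For $|Z|\le1$ we have $|\mathcal F|\le4\rho$, and $4\rho$ is also a Lipschitz constant for $\mathcal F$. If $4\delta<1$, then (\ref{Z}) is a contraction in the supremum norm. Its solution is analytic in $E$ and satisfies $|Z|\le4M$.

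On the graph $\eta=Z\xi$, the problem reduces to
\begin{equation}\label{red}
\xi'=(ik\sigma_3+Q)\xi,\qquad Q=P_{oo}+P_{oc}Z,\qquad |Q|\le Q_*:=C\big(|v|+W_0|\re w|+\rho M\big).
\end{equation}
Under (C$_n$) we have $\rho\in L^{2n}$, because $v$ is bounded. Young's inequality gives $M\in L^{2n}$, and hence $Q_*\in L^n$. This is the source of the doubled exponent.

For real $E$, equation (\ref{Jy}) shows that on the graph
\begin{equation}\label{G}
J=k\,\xi^\dagger G\xi,\qquad G=G^\dagger,\qquad |G-\sigma_3|\le CM^2,\qquad G(X)=\sigma_3 .
\end{equation}
The last equality holds because $\eta_1(X)=0$ by (\ref{Z}). As a hermitian form in $y$, $J$ depends smoothly on $E$. Taking $h$ and $\delta$ small, we therefore have on the graph, for all $E\in\Omega$,
\begin{equation}\label{Jc}
\Big|J-\re k\,\big(|\xi_1|^2-|\xi_2|^2\big)\Big|\le\tfrac12\re k\,|\xi|^2 .
\end{equation}

\subsection{The outgoing solution\label{Tc}}

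Suppose that $Q$ is integrable, uniformly in $E$. This holds under (C$_1$) and for every truncated tail. For $E\in\Omega_+$ we put $\xi=e^{ikx}\zeta$ and solve the Volterra equation
\begin{equation}\label{Vol}
\zeta(x)=\binom10-\int_x^\infty\operatorname{diag}\big(1,e^{2ik(x'-x)}\big)Q\zeta\,dx' .
\end{equation}
Together with $\eta=Z\xi$, this gives a solution $f$ of (\ref{H}) such that
\[
f=e^{ikx}\big(B\bm e_1+o(1)\big),\qquad f'=ike^{ikx}\big(B\bm e_1+o(1)\big),\qquad x\to\infty,
\]
where $\bm e_1,\bm e_2$ is the standard basis of $\mathbb C^2$. It is continuous in $E$ on $\Omega_+$ and analytic in the interior.

The limit of $J[f]$ at infinity is $k$ for real $E$, and $0$ for $\im E>0$. By (\ref{J}), $J[f]\ge0$ everywhere, and (\ref{Jc}) then gives $|\zeta_2|^2\le3|\zeta_1|^2$. Consequently $\zeta_1$ never vanishes, and we may define
\begin{equation}\label{r}
r=\zeta_2/\zeta_1,\qquad |r|\le2,\qquad \alpha(E)=\zeta_1(X,E).
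\end{equation}

\subsection{An integral bound\label{Td}}

Assume (C$_2$), and work with a truncated tail. From (\ref{red}),
\[
(\log\zeta_1)'=Q_{11}+Q_{12}r,\qquad r'=-2ikr+Q_{21}+(Q_{22}-Q_{11})r-Q_{12}r^2 .
\]
The first equation gives
\begin{equation}\label{loga}
\log|\alpha_L|=-\re\int_X^\infty Q_{11}\,dx+\re\Gamma(E),\qquad \Gamma(E)=-\int_X^\infty Q_{12}\,r\,dx .
\end{equation}

The integral of $Q_{11}$ need not stay bounded as $L\to\infty$, but for real $E$ its real part does. Indeed, $\xi^\dagger G\xi$ is constant for every solution of (\ref{red}), so
\[
G'+(ik\sigma_3+Q)^\dagger G+G(ik\sigma_3+Q)=0 .
\]
The $(1,1)$ entry reads $G_{11}'+2\re(GQ)_{11}=0$. Since $G_{11}=1$ both at $X$ and at infinity, (\ref{G}) yields
\begin{equation}\label{est1}
\Big|\re\int_X^\infty Q_{11}\,dx\Big|\le C\int_X^\infty M^2Q_*\,dx\le C\|M\|_4^2\|Q_*\|_2 .
\end{equation}

For the second term we use complex energies. Integrating the equation for $r$ from infinity and using $|r|\le2$, we get
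\[
|r(x)|\le9\int_x^\infty e^{-2(x'-x)\im k}\,Q_*(x')\,dx' .
\]
Young's inequality gives $\|r\|_2\le C\|Q_*\|_2/\im E$, and therefore $|\Gamma(E)|\le C\|Q_*\|_2^2/\im E$.

Let $\omega(E)=(E-E_1)(E_2-E)$. The function $\omega\Gamma$ is continuous on $\Omega_+$ and analytic inside. By Cauchy's theorem, its integral over $I$ equals its integral along the polygon from $E_1$ through $E_1+ih$ and $E_2+ih$ to $E_2$. On this polygon $|\omega|\le C\im E$. With (\ref{loga}) and (\ref{est1}), we conclude that for every $L$
\begin{equation}\label{sum}
\int_I\omega\log|\alpha_L|\,dE\le C\big(\|Q_*\|_2^2+\|M\|_4^4\big).
\end{equation}

\section{THE FREE QUATERNIONIC PARTICLE\label{F}}

In region I, put $k_0=\sqrt{E-p^2}$ and $\kappa_0=\sqrt{E+p^2}$. A particle incident from the left is described by
\begin{equation}\label{in}
u_1=e^{ik_0x}+Re^{-ik_0x},\qquad u_2=\tilde Re^{\kappa_0x},\qquad x<0 .
\end{equation}
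A slowly decaying tail admits no outgoing plane wave, so we define $R$ through complex energies.

\subsection{The reflection amplitude\label{Fa}}

Let $\re E>p^2$ and $\im E>0$. Take a smooth $\chi$ that equals $1$ for $x\le-2$ and $0$ for $x\ge-1$, and set
\[
F_E=[-\partial_x^2,\chi]\,e^{ik_0x}\bm e_1,\qquad u_E=\chi e^{ik_0x}\bm e_1-(H-E)^{-1}F_E .
\]
Then $u_E$ solves (\ref{H}), has the form (\ref{in}), and is square integrable in region II. By self-adjointness it is the only such solution. Its coefficient $R(E)$ is analytic. From (\ref{J}),
\[
0\le J[u_E](0)=\re k_0\,(1-|R|^2)+2\im k_0\im R-\im\kappa_0\,|\tilde R|^2 .
\]
Since $0<\im k_0<\re k_0$ and $\im\kappa_0>0$, it follows that $|R|<3$. By Fatou's theorem, $R$ has boundary values at almost every $E>p^2$, and the same inequality shows that they satisfy $|R|\le1$. The transmission probability is
\begin{equation}\label{Tr}
\mathcal T(E)=1-|R(E+i0)|^2 .
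\end{equation}

We shall use the following continuity property. \emph{If uniformly bounded tails converge pointwise, then their amplitudes $R(E+i0)$ converge weakly in $L^2$ of every compact energy interval.} Indeed, the resolvent identity and dominated convergence show that $(H-E)^{-1}F_E$ converges in $L^2$, so $R(E)$ converges for $\im E>0$. The boundary values are uniformly bounded, and each weak limit point is determined by its Poisson integral.

\subsection{Wave packets\label{Fb}}

We now check, in the spirit of \cite{DS}, that (\ref{Tr}) has the expected physical meaning. Take $g\in C_c^\infty(p^2,\infty)$, and put
\[
\psi_0(t)=\bm e_1\int g\,e^{i(k_0x-Et)}dE,\qquad F^\epsilon(t)=\int g\,e^{-iEt}F_{E+i\epsilon}\,dE .
\]
Integration by parts in $E$ shows that $F^\epsilon\to F^0$ in $L^1(\mathbb R;L^2)$ as $\epsilon\downarrow0$. We write the resolvent as $i\int_0^\infty e^{-i\tau(H-E-i\epsilon)}d\tau$ and obtain, locally in $L^2$,
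\[
\lim_{\epsilon\downarrow0}\int g\,e^{-iEt}u_{E+i\epsilon}\,dE=\psi(t):=\chi\psi_0(t)-i\int_{-\infty}^te^{-i(t-t')H}F^0(t')\,dt' .
\]
This is the solution of $i\dot\psi=H\psi$ that approaches $\psi_0(t)$ as $t\to-\infty$. By the intertwining property of wave operators, $\psi(t)\to0$ weakly as $t\to\infty$. For the same reason, $\varphi(H)\psi=\psi$ whenever $\varphi\in C_c(0,\infty)$ equals $1$ on the support of $g$.

In region I, the first component of $\psi$ is $\int g\,(e^{ik_0x}+Re^{-ik_0x})e^{-iEt}dE$. As $t\to\infty$, the incident packet leaves this region and the reflected one fills it. The squared norm of this component in region I therefore tends to $4\pi\int k_0|Rg|^2dE$, while $\|\psi\|^2=4\pi\int k_0|g|^2dE$.

Let $H_{\rm I}$ and $H_{\rm II}$ have the constant potentials $0$ and $V_0+W_0j$ on the whole line. The operators
\[
\chi\varphi(H)-\varphi(H_{\rm I})\chi,\qquad (1-\chi)\varphi(H)-\varphi(H_{\rm II})(1-\chi),\qquad \bm1_{[-2,0]}\varphi(H)
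\]
are compact. For resolvents this follows from the resolvent identity and Rellich's theorem, and it extends to $\varphi$ by the Stone--Weierstrass theorem. The second row of $\varphi(H_{\rm I})$ vanishes, so the second component of $\psi$ dies out in region I. The probability of finding the particle in region II thus tends to
\[
\int k_0\,\mathcal T\,|g|^2dE\Big/\int k_0|g|^2dE .
\]
Moreover, $H_{\rm II}$ has no spectrum in $(-E_*,E_*)$. If $g$ is supported below $E_*$, we can choose $\varphi$ with $\varphi(H_{\rm II})=0$, and the probability tends to zero. Hence $\mathcal T=0$ almost everywhere on $(p^2,E_*)$.

\section{THE STEP POTENTIAL\label{S}}

The behavior above threshold is as follows.

\medskip
\noindent\textbf{Theorem.} \emph{Let $V_0\ge0$, $W_0\ge0$ and $\bm p$ be arbitrary.}

\emph{(a) Assume} (C$_1$). \emph{For every $E>E_*$, outside a set with no accumulation point in $(E_*,\infty)$, there is a solution of the form (\ref{in}) such that}
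\begin{equation}\label{out}
u_1+ju_2=(\cosh\vartheta-j\sinh\vartheta)\,Te^{ikx}+o(1),\qquad x\to\infty,
\end{equation}
\emph{with $T\in\mathbb C\setminus\{0\}$ and $\mathcal T=(k/k_0)|T|^2$.}

\emph{(b) Assume} (C$_2$). \emph{Then $\log\mathcal T$ is locally integrable on $(E_*,\infty)$. In particular, $\mathcal T(E)>0$ for almost every $E>E_*$.}

\emph{(c) Each statement fails if the exponent of $v$, of $w$, or (for $W_0\neq0$) of $\re(\overline W_0w)$ is replaced by any larger number. In the counterexamples to (a), no solution satisfies (\ref{out}) with $T\ne0$ at any $E>E_*$. In the counterexamples to (b), $\mathcal T=0$ almost everywhere.}

\medskip
From here on, constants may also depend on the tail, but not on its truncation.

\subsection{Matching at the interface: proof of (a)\label{Sa}}

Define
\[
\ell_1(u)=\frac{ik_0u_1(0)+u_1'(0)}{2ik_0},\qquad \ell_2(u)=\kappa_0u_2(0)-u_2'(0).
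\]
A solution has the form (\ref{in}) exactly when $\ell_1=1$ and $\ell_2=0$. For real $E$,
\begin{equation}\label{neg}
\ell_1(u)=\ell_2(u)=0\qquad\Longrightarrow\qquad J[u]=-k_0|u_1(0)|^2\le0 .
\end{equation}

The function $\Delta(E)=\ell_2(s)$ is analytic on $\Omega$. We show that it does not vanish at large real $E$. If $\Delta(E)=0$, then $s$ is bounded in region I, so $\tilde s=e^{\gamma x}s$ lies in $H^2(\mathbb R)$. By (\ref{H}),
\[
\big\|\big[(\partial_x-\gamma)^2+E\sigma_3\big]\tilde s\big\|_2\le\big(p^2+\|V\|_\infty+\|W\|_\infty\big)\|\tilde s\|_2 .
\]
The Fourier multipliers on the left are $-(\tau+i\gamma)^2\pm E$. Their moduli are at least $\gamma\sqrt E$ and $E-\gamma^2$, respectively. For large $E$ this forces $s=0$, a contradiction. Since $\gamma$ depends only on $E_1$, we may always enlarge $I$ to contain such energies. Then $\Delta\not\equiv0$, and $\Delta$ has finitely many zeros in $I$.

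Now let $Q$ be integrable, and put
\[
\mathcal D=\ell_1(f)\ell_2(s)-\ell_1(s)\ell_2(f).
\]
The solution $\Delta f-\ell_2(f)s$ has $\ell_1=\mathcal D$ and $\ell_2=0$. For real $E$ its current, evaluated at infinity, is $k|\Delta|^2$. By (\ref{neg}), $\Delta\ne0$ implies $\mathcal D\neq0$. Dividing by $\mathcal D$, we obtain a solution that satisfies (\ref{in}) and (\ref{out}).

At nearby energies with $\im E>0$, the same combination decays in region II, so it equals $u_E$. Its reflection amplitude at real $E$ is therefore $R(E+i0)$. Conservation of the current gives
\begin{equation}\label{T1}
T=\frac{\Delta}{\mathcal D},\qquad \mathcal T=\frac k{k_0}\,\frac{|\Delta|^2}{|\mathcal D|^2}.
\end{equation}
This proves (a). The formulas do not change if $s$ is rescaled or a multiple of $s$ is added to $f$.

For $v=w=0$, equation (\ref{T1}) recovers the constant step of \cite{DDM,Snell}:
\[
T=\frac{2k_0(\kappa_0+\kappa)\cosh\vartheta}{(k_0+k)(\kappa_0+\kappa)\cosh^2\vartheta-(k_0+i\kappa)(\kappa_0-ik)\sinh^2\vartheta}.
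\]
For the scalar step of \cite{G2} we have $\vartheta=0$, and $T=2k_0/(k_0+k)$.

\subsection{Slowly decaying tails: proof of (b)\label{Sb}}

We apply (\ref{T1}) to the truncated tails. By (\ref{r}) and $|Z|\le1$, the Cauchy data of $f_L$ at $X$ are bounded by $C|\alpha_L|$. Since $X$ is fixed, the same holds at $x=0$. The data of $s_L$ are uniformly bounded. Hence $|\mathcal D_L|\le C|\alpha_L|$, and on $I$
\[
\log\frac1{\mathcal T_L}\le C+2\log|\alpha_L|+2\log\frac1{|\Delta_L|}.
\]
We know that $\Delta_L\to\Delta\not\equiv0$ uniformly on $\Omega$. By Hurwitz's theorem, for large $L$ the function $\Delta_L$ is, near $I$, a monic polynomial with a bounded number of bounded roots, times a factor bounded above and below. So $\int_I|\log|\Delta_L||\,dE$ stays bounded. With (\ref{sum}), we obtain
\[
\limsup_{L\to\infty}\int_I\omega\,\log\frac1{1-|R_L|^2}\,dE<\infty .
\]
This integral is a convex functional of $R_L$ on the set $\{|R|\le1\}\subset L^2(I)$. It is lower semicontinuous by Fatou's lemma, and hence weakly lower semicontinuous. By Section \ref{Fa}, $R_L\to R$ weakly, so $\int_I\omega\log(1/\mathcal T)\,dE<\infty$. Every compact subset of $(E_*,\infty)$ lies in the interior of an admissible $I$, and (b) follows.

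The proof is quantitative for a weak barrier. Let $V_0=W_0=0$, and let $\|v\|_\infty+\|w\|_\infty$ be so small that we can take $X=0$. Then $\ell_2(f_L)=0$ and $\ell_1(f_L)=\alpha_L$, so $\mathcal T_L=|\alpha_L|^{-2}$. From (\ref{sum}) and the same limit,
\begin{equation}\label{weak}
\int_I\omega\,\log\frac1{\mathcal T}\,dE\le C\int_0^\infty\big(v^2+|w|^4\big)\,dx ,
\end{equation}
where $C$ depends only on $I$ and $p$.

\subsection{Loss of the plane wave: first part of (c)\label{Sc}}

For a real profile $\beta(x)$, we consider three kinds of tail, each with an order $\nu$:
\[
\text{(i) } v=0,\ w=i\beta,\ \nu=2;\qquad \text{(ii) } v=\beta,\ w=0,\ \nu=1;\qquad \text{(iii) } v=0,\ w=\beta,\ W_0>0,\ \nu=1 .
\]
Take $\beta=(1+x)^{-1/\nu}$, which lies in every Lebesgue space of exponent greater than $\nu$. Suppose that a solution satisfies (\ref{out}) with $T=1$. Then $z_1-e^{ikx}$ and $z_2$ tend to zero. By (\ref{z}), the second derivative of $z_1-e^{ikx}$ tends to zero, and hence so does the first. Thus $e^{-ikx}\xi_1\to1$.

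In case (i), $z_2$ is a bounded solution of $z_2''=\kappa^2z_2-i\beta z_1$, so
\[
z_2=\frac i{2\kappa}\int_0^\infty e^{-\kappa|x-x'|}\beta z_1\,dx'+O(e^{-\kappa x})=i\beta(x)\Big(\frac{e^{ikx}}{2\varepsilon}+o(1)\Big),
\]
where we used $k^2+\kappa^2=2\varepsilon$. In all three cases, therefore,
\[
\big(e^{-ikx}\xi_1\big)'=\frac{e^{-ikx}}{2ik}\,(a_+z_1-b_+z_2)=\frac{c_0+o(1)}{2ikx},
\]
with $c_0=1/(2\varepsilon)$, $1$ and $W_0/\varepsilon$, respectively. The integral of the right side diverges, which contradicts $e^{-ikx}\xi_1\to1$.

\subsection{Total reflection: second part of (c)\label{Sd}}

Let $A_n>0$, with $A_n\to0$ and $\sum A_n^{2\nu}=\infty$. For each of the three kinds of tail, we find positions $x_n$ such that
\begin{equation}\label{sparse}
\beta=\sum_nA_n\bm1_{[x_n,\,x_n+1]}
\end{equation}
gives $\mathcal T=0$ almost everywhere. The choice $A_n=n^{-1/(2\nu)}$ puts $\beta$ in every Lebesgue space of exponent greater than $2\nu$, and so completes the proof of (c).

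\emph{One bump.} Take $\beta=A\bm1_{[0,1]}$ on the background $V_0+W_0j$, extended to the whole line. For small $A$, Section \ref{T} applies with $X=0$. Put $t_A=1/\alpha$ and $r_A=r(0)$. By (\ref{G}), $|t_A|^2+|r_A|^2=1$ for $E\in I$. To the left of the bump, the outgoing and evanescent solutions are
\begin{equation}\label{bump}
t_Af=B\bm e_1\big(e^{ikx}+r_Ae^{-ikx}\big)+O(e^{\kappa x}),\qquad s=B\bm e_2e^{-\kappa x}+O(1),
\end{equation}
and these expressions may be differentiated.

By (\ref{Vol}), $r_A=-\int_0^1e^{2ikx}Q_{21}\,dx+O(\|Q\|_\infty^2)$. Inserting the first iterate of (\ref{Z}), we find $r_A=A^\nu r_0(E)+O(A^{\nu+1})$ uniformly on $I$, where
\[
r_0=\frac1{4ik\kappa}\int_0^1\!\!\int_0^1e^{-\kappa|x-x'|+ik(x+x')}dx\,dx'\quad\text{in case (i)},\qquad r_0=\frac{c_0}{2ik}\int_0^1e^{2ikx}dx\quad\text{otherwise}.
\]
At $k=\pi$, the double integral equals $-2(1+e^{-\kappa})/(\kappa^2+\pi^2)$. So in every case $r_0$ is real analytic and not identically zero, and its zeros are isolated.

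\emph{Adding a distant bump.} Start from a compactly supported tail with transmission probability $\mathcal T^{\rm old}$. Let $f_\pm$ and $s$ be its solutions that equal $B\bm e_1e^{\pm ikx}$ and $B\bm e_2e^{-\kappa x}$ beyond the support. Let $\mathcal D_\pm$ be the determinant $\mathcal D$ formed with $f_\pm$, and fix $E\in I$ with $\Delta(E)\neq0$.

The solutions $\phi_\pm=\Delta f_\pm-\ell_2(f_\pm)s$ have $\ell_1=\mathcal D_\pm$ and $\ell_2=0$. Hence $\mathcal D_+\phi_--\mathcal D_-\phi_+$ satisfies the hypothesis of (\ref{neg}). Its current is $k|\Delta|^2(|\mathcal D_-|^2-|\mathcal D_+|^2)$, so the ratio $\lambda=\mathcal D_-/\mathcal D_+$ obeys $|\lambda|\le1$.

Now add the bump on $[L,L+1]$. We translate (\ref{bump}) by $L$ and multiply the two solutions by $e^{ikL}$ and $e^{-\kappa L}$. As $L\to\infty$, their Cauchy data at $x=0$ differ by $O(e^{-\kappa L})$ from those of $f_++r_Ae^{2ikL}f_-$ and $s$. Then (\ref{T1}) gives
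\[
\sqrt{\mathcal T^{\rm new}}=\frac{|t_A|\sqrt{\mathcal T^{\rm old}}}{|1+\lambda r_Ae^{2ikL}|}+o(1).
\]
Take $A$ so small that $|r_A|\le1/2$. All terms are then bounded, and we may integrate over $I$. We expand $(1+\lambda r_Ae^{2ikL})^{-1/2}$ and its conjugate in binomial series. The oscillating terms vanish in the limit by the Riemann--Lebesgue lemma. The remaining factor is
\[
|t_A|\sum_{l\ge0}\binom{-1/2}{l}^{2}|\lambda r_A|^{2l}\le\Big(1-\frac{|r_A|^2}2\Big)\Big(1+\frac{|r_A|^2}3\Big)\le1-\frac{|r_A|^2}6 ,
\]
because the squared coefficients are at most $1/4$ for $l\ge1$. If $I$ contains no zero of $r_0$, there are thus $c_I,A_I>0$, independent of the old tail, such that
\begin{equation}\label{step}
\limsup_{L\to\infty}\int_I\sqrt{\mathcal T^{\rm new}}\,dE\le\big(1-c_IA^{2\nu}\big)\int_I\sqrt{\mathcal T^{\rm old}}\,dE\qquad\text{for } A\le A_I .
\end{equation}

\emph{Choice of the positions.} Cover the set $\{E>E_*:r_0(E)\ne0\}$ by compact subintervals $I_1,I_2,\dots$. Let $R_n$ and $\mathcal T_n$ belong to the first $n$ bumps. We choose $x_n>x_{n-1}+1$ so large that, for all $l,l'<n$,
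\begin{align*}
&\int_{I_l}\sqrt{\mathcal T_n}\,dE\le\big(1-c_{I_l}A_n^{2\nu}\big)\int_{I_l}\sqrt{\mathcal T_{n-1}}\,dE+2^{-n}\qquad\text{whenever } A_n\le A_{I_l},\\
&\Big|\int_{I_l}(R_n-R_{n-1})\overline{R}_{l'}\,dE\Big|\le2^{-n}.
\end{align*}
This is possible by (\ref{step}) and by the continuity property of Section \ref{Fa}.

Since $\sum A_n^{2\nu}=\infty$, the first inequality forces $\int_{I_l}\sqrt{\mathcal T_n}\,dE\to0$. Hence $\int_{I_l}|R_n|^2dE\to|I_l|$. The amplitudes $R_n$ converge weakly to the amplitude $R$ of (\ref{sparse}). Summing the second inequality gives $|\int_{I_l}(R-R_n)\overline R_n\,dE|\le2^{-n}$ for $n\ge l$. Therefore
\[
\int_{I_l}|R|\,dE\ge\int_{I_l}|R_n|^2dE-2^{-n}\longrightarrow|I_l| .
\]
So $|R|=1$ almost everywhere on every $I_l$, and the theorem is proved.

\section{CONCLUSION\label{C}}

We have extended the step problem of the left QSE from a constant real step to quaternionic steps with slowly decaying tails, and we have found the exact Lebesgue exponents at which the scattering changes character. On a scalar step, the quaternionic tail has critical exponents $2$ and $4$, where CQM has $1$ and $2$. A tail $j/(1+x)$ is therefore of short range, and the role of the Coulomb potential is played by $j/\sqrt{1+x}$. A row of bumps with bounded, purely quaternionic amplitudes $A_n$ transmits for every choice of positions if $\sum A_n^4<\infty$. If $A_n\to0$ and the sum diverges, some choice of positions reflects totally. On a quaternionic step, the doubling survives only for the component of $w$ orthogonal to $W_0$.

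The bound (\ref{weak}) is relevant to searches for quaternionic effects. Averaged over energy, the reflection from a weak quaternionic barrier is at most a constant times $\int|w|^4dx$, whatever its length and shape.

Our results concern planar potentials with real $V$ and $V_0\ge0$. For $V_0<0$ there are energies at which both channels are open, and the elimination of Section \ref{Tb} is not available there. That range, together with tails that depend on the transverse coordinates, is left for future work.

\end{document}
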